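\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Loss Limit of Controlled-phase Gates in $\chi^{(2)}$ Cavities\\ and its Removal by Parametric Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far classical control can reduce the error of a photonic controlled-phase gate based on second-harmonic generation. For nonlinear coupling rate $\chi_2$ and cavity loss rate $\gamma_L$, the error is $C\gamma_L/\chi_2$. Heuck, Jacobs, and Englund obtained $C=5.5$, and their circuit gives $C=3.33$ without wave packet distortion. We give an exactly solvable gate, using one nonlinear cavity and one low-loss linear resonator, that reaches $C=\pi/2\approx1.57$. We prove that $C\geq1.54$ for every network of such cavities that acts on one rail of each qubit with number-conserving controls, so the gate is optimal to within 2\%. Further, squeezing both harmonics by $r$ during storage gives $C<3\pi e^{-r}$. Sufficiently strong classical pumps therefore bring the fidelity arbitrarily close to unity at fixed quality factor and mode volume.
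\end{abstract}

\maketitle

Deterministic logic between photons needs an interaction that acts before a photon is lost and leaves the wave packets intact. Gates based on detection avoid the interaction but are probabilistic~\cite{KLM}, and a traveling-wave Kerr medium fails the second requirement~\cite{Shapiro,Gea}. Heuck, Jacobs, and Englund met it by storing the photons in dynamically coupled cavities~\cite{Heuck,HeuckPRA}. For second-harmonic generation (SHG), their most promising process, they found numerically the error
\begin{equation}
1-F=C\,\gamma_L/\chi_2
\end{equation}
with $C=5.5$. Other proposals use photonic molecules~\cite{Li}, programmable cavities~\cite{Krastanov}, temporal traps~\cite{Yanagimoto}, or Zeno blockade~\cite{Zeno}, and the shortest gate based on self-phase modulation was recently identified~\cite{Grovn}. The reference gate for SHG has remained an interferometer with a nonlinear element in each arm~\cite{Heuck,Yanagimoto}. To our knowledge, the smallest possible $C$ has not been determined.

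Here, we locate it to within 2\% for number-conserving controls and show that parametric controls make it arbitrarily small. Our gate stores the two photons in the supermodes of a nonlinear cavity and a linear resonator. Relative to the interferometer, this halves the rate at which each photon is lost but slows the Rabi oscillation only by $\sqrt2$.

We build on several known ideas. A Rabi cycle through an up-converted photon yields a conditional sign~\cite{Langford}, and random Pauli operations average errors over inputs~\cite{Wallman}. Bounds comparing decay with the rate of entanglement generation are known for interacting atoms~\cite{Wesenberg,Doultsinos}. They assume local controls, whereas linear optics can put both photons in one mode, so we need a different measure of progress. Squeezing amplifies interactions~\cite{Lu,Arenz}, including the Kerr effect~\cite{Bartkowiak}, where it can outpace loss~\cite{Cubic,Tiwari,Tiwari2}. Our parametric gate applies that principle to SHG.\\

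We consider two dual-rail qubits and define the gate fidelity, $F$, as the smallest state fidelity over all inputs, with loss counted as an error. With $\hbar=1$, a nonlinear cavity is described by
\begin{equation}\label{eq:H}
\hat H^{(2)}=\chi_2\big(\hat c^\dagger\hat b^2+\hat c\,\hat b^{\dagger2}\big),
\end{equation}
where modes $b$ and $c$ both lose photons at the rate $\gamma_L$. Linear modes and delay lines are lossless unless stated otherwise. Photons are captured and released as in Ref.~\cite{HeuckPRA}. During a capture of duration $\tau$, Eq.~(\ref{eq:H}) changes the state by at most $\sqrt2\chi_2\tau$ in norm and the loss probability is at most $2\gamma_L\tau$. We take the short-pulse limit in which capture and release are ideal, as in Ref.~\cite{Grovn}.

If a gate is exact without loss, its error for any input is at most
\begin{equation}\label{eq:L}
L=\gamma_L\int\langle\hat b^\dagger\hat b+\hat c^\dagger\hat c\rangle\,dt ,
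\end{equation}
evaluated on the lossless evolution and summed over cavities (Appendix A). For number-conserving gates, $L$ equals the error to first order in $\gamma_L$. The interferometer has storage time $T=\pi/(\sqrt2\chi_2)$, and its four logical inputs give $L/\gamma_LT=0,1,1,3/2$. Hence $C=3.33$.

The loss can be shared between the inputs. Before and after the gate, apply $X^i\otimes X^j$ with random bits $i$ and $j$, and finish with $Z^j\otimes Z^i$. These operations are rail exchanges and phase shifts, and they leave the ideal gate unchanged. The idle rails distinguish the four logical states, so $L$ has no cross terms. Every input therefore sees the mean of the four values of $L$. This step alone brings the interferometer to $C=1.94$, which is the fair benchmark for what follows.\\

Our gate uses the same randomization. The two active rails meet on a balanced coupler. One output is captured in mode $b$ and the other in a linear mode $m$. A control field then couples the two for a time $T$,
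\begin{equation}\label{eq:H0}
\hat H_0=J\big(\hat b^\dagger\hat m+\hat m^\dagger\hat b\big)+\hat H^{(2)},
\end{equation}
after which the photons are released and the coupler is undone. A single photon occupies one of the supermodes $(\hat b\pm\hat m)/\sqrt2$ and acquires the phase $e^{\mp iJT}$. These phases multiply to one and are removed by phase shifters.

Two photons start in $\ket{s_1}$ and evolve among the states
\begin{align}
\ket{s_1}&=(\ket{2_b}-\ket{2_m})/\sqrt2, & \ket{s_2}&=\ket{1_c},\nonumber\\
\ket{s_3}&=(\ket{2_b}+\ket{2_m})/\sqrt2, & \ket{s_4}&=\ket{1_b1_m}.
\end{align}
Under $\hat H_0$ these form a chain with couplings $\chi_2$, $\chi_2$, and $2J$. Its eigenvalues, $\pm\lambda_1$ and $\pm\lambda_2$, satisfy $\lambda_1^2+\lambda_2^2=2\chi_2^2+4J^2$ and $\lambda_1\lambda_2=2\chi_2J$. For an odd integer $k\geq3$, we take $J$ to be the larger root of
\begin{equation}\label{eq:J}
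\frac{\chi_2}{J}+\frac{2J}{\chi_2}=k+\frac1k .
\end{equation}
Then $\lambda_2=k\lambda_1$ and $\lambda_1^2=2\chi_2J/k$. At $T=\pi/\lambda_1$, all four eigenstates have acquired the phase $-1$. The lossless gate is therefore exact at finite $J$.

Appendix A evaluates Eq.~(\ref{eq:L}) in closed form. For every loss rate, $1-F\leq C_k\gamma_L/\chi_2$ with
\begin{equation}\label{eq:upper}
C_3\approx1.584,\quad C_5\approx1.571,\quad \lim_{k\to\infty}C_k=\frac\pi2 .
\end{equation}
The first two cases need only $J=1.27\chi_2$ and $J=2.39\chi_2$. If the three modes have separate loss rates, the bound for large $k$ becomes $\pi(3\gamma_b+\gamma_c+3\gamma_m)/(8\chi_2)$. For $\gamma_b=\gamma_c=\gamma_L$, the gate thus beats the randomized interferometer when $\gamma_m<0.31\gamma_L$. Mode $m$ needs neither a small volume nor a second-harmonic resonance, so it can be designed for low loss alone.\\

A more elaborate network can gain very little. Suppose that one rail of each qubit is delayed without loss and that the other two enter an initially empty network. It may contain any number of cavities obeying Eq.~(\ref{eq:H}) and any number of linear modes, with or without additional loss. We allow arbitrary time-dependent linear couplings and detunings that conserve photon number within the fundamental band and within the second-harmonic band. Their strength and duration are unrestricted, and the whole protocol may be chosen at random. Appendix B proves that all such gates obey
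\begin{equation}\label{eq:lower}
1-F\geq\big[1.54-o(1)\big]\,\gamma_L/\chi_2 ,
\end{equation}
where $o(1)$ vanishes as $\gamma_L/\chi_2\to0$, uniformly over protocols. The proof also covers triply resonant cavities~\cite{Li,Zeno}, with their sum-frequency coupling rate in place of $\chi_2$.\\

Equation~(\ref{eq:lower}) does not constrain controls that create photon pairs. Let $\hat U_r$ squeeze both modes of the nonlinear cavity, so that $\hat U_r^\dagger\hat b\hat U_r=\hat b\cosh r+\hat b^\dagger\sinh r$ and likewise for $\hat c$. We apply $\hat U_r$ after capture and $\hat U_r^\dagger$ before release. In between, classical pumps supply the quadratic Hamiltonian
\begin{equation}\label{eq:HQ}
\hat H_Q=\hat U_r\big[\Omega\hat N+J(\hat b^\dagger\hat m+\hat m^\dagger\hat b)\big]\hat U_r^\dagger ,
\end{equation}
where $\hat N=\hat b^\dagger\hat b+\hat m^\dagger\hat m+2\hat c^\dagger\hat c$. Direct expansion gives
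\begin{multline}\label{eq:expand}
\hat U_r^\dagger\hat H^{(2)}\hat U_r=\chi_r\,\hat c^\dagger\hat b^2\\
+\tfrac12\chi_2e^r\sinh(2r)\,\hat c^\dagger\big(\hat b^{\dagger2}+2\hat b^\dagger\hat b+1\big)+\text{H.c.},
\end{multline}
with $\chi_r=\chi_2(\cosh^3r+\sinh^3r)$. The terms proportional to $\sinh 2r$ change $\hat N$ and average out for large $\Omega$. What remains is Eq.~(\ref{eq:H0}) with $\chi_r$ in place of $\chi_2$, and we choose $J$ and $T$ accordingly. The gate time shrinks as $e^{-3r}$, while the number of photons exposed to loss grows only as $e^{2r}$. Both harmonics must be squeezed, since squeezing $b$ alone scales the coupling and the loss by the same power of $e^r$.

Appendix C shows that, for strong controls, the error bound approaches $C(r)\gamma_L/\chi_2$ with
\begin{equation}\label{eq:Cr}
C(r)=\frac\pi2\,\frac{3\cosh2r-2}{\cosh^3r+\sinh^3r}<3\pi e^{-r}.
\end{equation}
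This holds for any $\gamma_L/\chi_2$, including weak coupling. Moderate squeezing does not lower $C(r)$, because the squeezed vacuum also loses photons. Above 15.2\,dB, however, $C(r)$ falls below $\pi/2$. It reaches 0.93 at 20\,dB and 0.30 at 30\,dB, both excluded by Eq.~(\ref{eq:lower}) for number-conserving gates. A loss rate $\gamma_L$ in mode $m$ and the delay lines adds at most $2\gamma_LT=O(e^{-3r})$. The error therefore also tends to zero when all modes are equally lossy.\\

Table~\ref{tab} lists the intrinsic quality factors needed without squeezing. We use the material coefficients of Ref.~\cite{Heuck}, which give $1-F=(C/5.5)\,\mathcal C\,\widetilde V_m^{1/2}/Q_L$. Here $\mathcal C=5.0\times10^6$ for LiNbO$_3$ and $8.6\times10^6$ for GaAs, and $\widetilde V_m$ is the mode volume in units of $(\lambda/n)^3$. The requirement is 3.5 times lower than in Ref.~\cite{Heuck}. Short pulses contribute a factor of 1.65, randomization 1.71, and the new circuit 1.24, with half as many nonlinear cavities.

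\begin{table}[h]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{LiNbO$_3$} & \multicolumn{2}{c|}{GaAs}\\
\hline
\multicolumn{1}{|r|}{$\widetilde V_m$} & & $10^{-3}$ & 0.5 & $10^{-3}$ & 0.5\\
\hline
Gate & $C$ & \multicolumn{4}{c|}{$Q_L/10^6$}\\
\hline
Ref.~\cite{Heuck} & 5.5 & 16 & 350 & 27 & 610\\
Ideal interferometer & 3.33 & 9.6 & 210 & 16 & 370\\
Same, randomized & 1.94 & 5.6 & 120 & 9.6 & 210\\
Eq.~(\ref{eq:H0}), $k=5$ & 1.57 & 4.5 & 100 & 7.8 & 170\\
\hline
\end{tabular}
\caption{Quality factors for an unconditional gate fidelity of 99\%. The last row assumes a lossless linear resonator.}
\label{tab}
\end{table}

These results fix the loss limit of two-rail, number-conserving SHG gates at $1.54\leq C\leq\pi/2$. We have not closed the remaining gap. The lower bound does not cover ancillary photons, measurements, linear conversion between the two bands, or networks acting on all four rails.

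The parametric gate shows that $\gamma_L/\chi_2$ sets no fundamental limit on the fidelity within this model. It is not a near-term design. The condition $\Omega\gg\chi_r$ requires pump rates that grow at least as $\chi_2e^{5r}$, and pump noise and higher-order nonlinearities are not included. The gate of Eq.~(\ref{eq:H0}), in contrast, needs only a switchable linear coupling comparable to $\chi_2$ in addition to capture and release.\\

\textit{Appendix A: Error of the single-cavity gate.}
Let $\ket\phi$ evolve under a Hamiltonian $\hat H$ and $\ket\psi$ under $\hat H-i\hat\Gamma/2$, with $\hat\Gamma\geq0$ and the same initial state. The second evolution is the branch without loss events. Its squared overlap with the target is a lower bound on the state fidelity.

Put $f=\re\braket\phi\psi$ and $L=\int\bra\phi\hat\Gamma\ket\phi dt$. We have $\dot f=-\re\bra\phi\hat\Gamma\ket\psi/2$ and $\int\bra\psi\hat\Gamma\ket\psi dt=1-\|\psi\|^2\leq1-f^2\leq2(1-f)$. The Cauchy--Schwarz inequality then gives $(1-f)^2\leq L(1-f)/2$. Hence $1-f^2\leq2(1-f)\leq L$, which proves the claim at Eq.~(\ref{eq:L}).

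Under Eq.~(\ref{eq:H0}), a single photon has $L=\gamma_LT/2$. For two photons,
\begin{equation}
\hat b^\dagger\hat b+\hat c^\dagger\hat c=1+\ket{s_1}\bra{s_3}+\ket{s_3}\bra{s_1}.
\end{equation}
All eigenvalue differences are multiples of $2\pi/T$, so cross terms between eigenstates integrate to zero. An eigenvector with eigenvalue $\lambda$ has $\braket{s_3}{\lambda}=(\lambda^2/\chi_2^2-1)\braket{s_1}{\lambda}$. Write $|\braket{s_1}{\pm\lambda_i}|^2=w_i/2$. The weights follow from $w_1+w_2=1$ and $w_1\lambda_1^2+w_2\lambda_2^2=\bra{s_1}\hat H_0^2\ket{s_1}=\chi_2^2$. Averaging over the four inputs gives
\begin{equation}
C_k=\frac{\pi\chi_2}{4\lambda_1}\Big[2+\sum_{i=1}^2w_i^2\Big(\frac{\lambda_i^2}{\chi_2^2}-1\Big)\Big].
\end{equation}
For $k=3$, $\lambda_1=0.9217\chi_2$ and $w_2=0.0221$. For $k=5$, $\lambda_1=0.9779\chi_2$ and $w_2=0.0019$. As $k\to\infty$, $\lambda_1\to\chi_2$ and the sum vanishes. In that limit the two-photon state is $\cos(\chi_2t)\ket{s_1}-i\sin(\chi_2t)\ket{s_2}$. Averaged over time and inputs, modes $b$, $c$, and $m$ then hold $3/8$, $1/8$, and $3/8$ photons, which gives the result for unequal loss rates.\\

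\textit{Appendix B: Proof of the lower bound.}
We bound the error $\epsilon$ for the input $\ket{++}$, the equal superposition of the logical states. Since $\epsilon\leq1-F$ and $\epsilon$ is linear in the channel, it suffices to treat protocols without randomness. Lost photons never return, so only the branch without loss contributes to the fidelity. Matrix norms below are Frobenius norms, and $*$ denotes complex conjugation.

\emph{(i) Equations of motion.} Let the unit vector $u_j$ represent mode $b$ of cavity $j$. A one-photon amplitude obeys $\dot v=Gv$ with $G=-ih(t)-\Gamma/2$, where $h$ is Hermitian and $\Gamma\geq\gamma_L\sum_ju_ju_j^\dagger$. Let $v_1$ and $v_2$ describe the two active photons, each sent alone. Define the two-column matrix
\begin{equation}
E=\big(v_1+v_2,\ i(v_1-v_2)\big)/\sqrt2 .
\end{equation}
It satisfies $E^\dagger E\leq1$ and $EE^T=v_1v_2^T+v_2v_1^T$.

When both photons are sent, the state $\ket\psi$ has a fundamental part $\frac12\sum Z_{nl}\hat a_n^\dagger\hat a_l^\dagger\ket\emptyset$, with $Z$ symmetric and squared norm $\|Z\|^2/2$. Let $y_j$ be its amplitude in mode $c$ of cavity $j$. Initially $Z=EE^T$, and
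\begin{equation}\label{eq:Z}
\dot Z=GZ+ZG^T-2i\chi_2\sum_jy_ju_ju_j^T .
\end{equation}
Let $\ell(t)$ be the sum of the loss probabilities for these three inputs. Then
\begin{align}
\dot\ell&\geq\Tr E^\dagger\Gamma E+\Tr Z^\dagger\Gamma Z+\gamma_L\sum_j|y_j|^2\geq\gamma_L\sum_jn_j,\nonumber\\
n_j&=|E^\dagger u_j|^2+|Z^*u_j|^2+|y_j|^2 .\label{eq:ell}
\end{align}

\emph{(ii) A measure of progress.} Define the real symmetric $2\times2$ matrix $S=\re(E^\dagger ZE^*)$. Write $S=z+K$, where $z$ is a scalar and $K$ is traceless with eigenvalues $\pm d$. Put
\begin{equation}
D=1-z^2-d^2,\qquad \Phi=z\,e^{d^2/2}.
\end{equation}
Since $D=1-\|S\|^2/2\geq0$, we have $|zd|\leq1/2$ and $|\Phi|\leq1$. Initially $\Phi=1$, and
\begin{equation}\label{eq:dPhi}
\dot\Phi=\tfrac12e^{d^2/2}\Tr\big[(1+zK)\dot S\big].
\end{equation}

The controls $h$ cancel from $\dot S$. Loss contributes the real part of $-E^\dagger\Gamma ZE^*$ plus its transpose. This has norm at most $2\|\Gamma^{1/2}E\|\,\|\Gamma^{1/2}Z\|\leq\dot\ell$, so it adds at most $2\dot\ell$ to $-\dot\Phi$.

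Now fix one cavity, drop its index, and let $\zeta=|y|>0$. Rephase $u$ so that its term in Eq.~(\ref{eq:Z}) is $-2\chi_2\zeta uu^T$, which leaves $n$ unchanged. Write $E^\dagger u=\alpha+i\beta$ with real vectors $\alpha$ and $\beta$. The cavity adds $-2\chi_2\zeta(\alpha\alpha^T-\beta\beta^T)$ to $\dot S$. Because $1+zK>0$, its contribution to $-\dot\Phi$ is at most
\begin{equation}\label{eq:rate}
\chi_2\zeta e^{d^2/2}\sum_\pm\alpha_\pm^2(1\pm zd),
\end{equation}
where $\alpha_\pm$ are the components of $\alpha$ in the eigenbasis of $K$.

\emph{(iii) Occupation of the cavity.} Append the rows $(1-E^\dagger E)^{1/2}$ to $E$ to make its columns orthonormal, and pad $Z$ and $u$ with zeros. In an orthonormal basis starting with these columns,
\begin{equation}
Z=\begin{pmatrix}S+iY&B\\B^T&W\end{pmatrix},\qquad u=\begin{pmatrix}\alpha+i\beta\\ u'\end{pmatrix},
\end{equation}
with $Y$ real. The normalization $\|Z\|^2/2+\zeta^2\leq1$ gives $\|Y\|^2/2+\|B\|^2\leq D-\zeta^2$. The first two components of $Z^*u$ have real part $S\alpha+Y\beta+\re(B^*u')$. With $\rho^2=2|\beta|^2+|u'|^2$, two uses of the Cauchy--Schwarz inequality give
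\begin{align}
\zeta|S\alpha|&\leq\zeta|Z^*u|+\sqrt{D-\zeta^2}\;\zeta\rho\nonumber\\
&\leq\sqrt D\,\big(|Z^*u|^2+\zeta^2\rho^2\big)^{1/2}.
\end{align}
Since $|u|=1$ and $\zeta\leq1$, we also have $|E^\dagger u|^2+\zeta^2\geq(1+\zeta^2)|\alpha|^2+\zeta^2\rho^2$. We combine the two bounds and use $S^2+D=1+2zK$ to obtain
\begin{equation}\label{eq:n}
n\geq\sum_\pm\alpha_\pm^2\big[1+\sigma^2(1\pm2zd)\big],\quad\sigma=\frac{\zeta}{\sqrt D}\leq1 .
\end{equation}

\emph{(iv) Comparison of the two rates.} Let $\kappa=\sqrt{1.04}$ and $\eta=e^{-d^2}-1+d^2\geq0$. For $x=\pm zd$, we claim that
\begin{equation}\label{eq:scalar}
1+\sigma^2(1+2x)\geq\frac{2\zeta(1+x)}{\kappa\sqrt{D+\eta}} .
\end{equation}
If $x\leq0$, the left side exceeds $2\sigma(1+x)$ by $(1-\sigma)[1-\sigma(1+2x)]\geq0$, and the claim follows. If $x>0$, the left side is at least $2\sigma\sqrt{1+2x}$. After squaring, it then suffices to show
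\begin{equation}\label{eq:four}
\frac{x^2}{1+2x}-\frac\eta D\leq0.04 .
\end{equation}
For $x\leq0.24$, the first term is below 0.039. For larger $x$ we use $\eta\geq d^4/(2+d^2)$, which follows from $\tanh(d^2/2)\leq d^2/2$. Maximizing over $z$ gives $z^4D\leq4(1-d^2)^3/27$. Together these imply $\eta/D\geq27x^4/8$. The left side of Eq.~(\ref{eq:four}) is thus at most $x^2/1.48-27x^4/8<0.034$, which proves the claim.

We insert Eqs.~(\ref{eq:n}) and (\ref{eq:scalar}) into Eq.~(\ref{eq:rate}), use $e^{d^2}(D+\eta)=1-\Phi^2$, and sum over cavities with Eq.~(\ref{eq:ell}):
\begin{equation}\label{eq:speed}
-\dot\Phi\leq\Big(2+\frac{\kappa\chi_2}{2\gamma_L}\sqrt{1-\Phi^2}\Big)\dot\ell .
\end{equation}

\emph{(v) The final state.} Let $o_1$ and $o_2$ be the orthonormal target wave packets, including any single-qubit phases, and let $\ket o$ have one photon in each. At the final time put $t_0=1$, $t_1=o_1^\dagger v_1$, $t_2=o_2^\dagger v_2$, and $t_3=-\braket o\psi$. If $\bar t$ is their mean, then $\epsilon=1-|\bar t|^2$, so
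\begin{equation}
4\epsilon=\sum_{i=0}^3\big(1-|t_i|^2+|t_i-\bar t|^2\big)\geq\ell .
\end{equation}
Because $t_0=1$, this identity also gives $|1-t_i|^2\leq2-2\re t_i\leq8\epsilon$, and hence $\re(t_1t_2)\geq1-16\epsilon$.

Let $\ket{\psi_0}$ be the two-photon state with matrix $EE^T$. It is the output for $\chi_2=0$, so its norm is at most one, and $z=\re\braket{\psi_0}\psi$. Its overlap with $\ket o$ is $t_1t_2+(o_1^\dagger v_2)(o_2^\dagger v_1)$. The last term has modulus at most $(2-|t_1|^2-|t_2|^2)/2\leq2\epsilon$. Thus $\re\braket o{\psi_0}\geq1-18\epsilon$, $\|\psi_0-o\|^2\leq36\epsilon$, and $\|\psi+o\|^2\leq8\epsilon$. It follows that
\begin{align}
z&=1-\re\braket{\psi_0}o-\re t_3+\re\braket{\psi_0-o}{\psi+o}\nonumber\\
&\leq-1+40\epsilon .
\end{align}
For $\epsilon<1/40$, we have $\Phi\leq z<0$ at the final time. Integrating Eq.~(\ref{eq:speed}) gives
\begin{equation}\label{eq:finite}
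4\epsilon\geq\int_{-1+40\epsilon}^{1}\frac{d\Phi}{2+(\kappa\chi_2/2\gamma_L)\sqrt{1-\Phi^2}} .
\end{equation}

If $\epsilon\geq2\gamma_L/\chi_2$, Eq.~(\ref{eq:lower}) already holds. Otherwise, the integral is $[2\pi/\kappa-o(1)]\gamma_L/\chi_2$ by dominated convergence. Equation~(\ref{eq:lower}) follows because $\pi/(2\kappa)>1.54$.

A triply resonant cavity has the interaction $g\,\hat c^\dagger\hat a\hat b+\text{H.c.}$ In the modes $(\hat a+\hat b)/\sqrt2$ and $i(\hat a-\hat b)/\sqrt2$, it consists of two terms like Eq.~(\ref{eq:H}) with $\chi_2=g/2$ and a shared mode $c$. That mode is counted twice in $\sum_jn_j$, so Eq.~(\ref{eq:ell}) holds with $\gamma_L/2$. The other steps are unchanged and give $1-F\geq[1.54-o(1)]\gamma_L/g$.\\

\textit{Appendix C: Error of the parametric gate.}
Squeezed Fock states have finite photon-number moments. At fixed $r$, the effects of loss and of $\hat H^{(2)}$ during $\hat U_r$ and $\hat U_r^\dagger$ therefore vanish with the duration of these pulses. Between them we work in the squeezed frame, where the loss operator is $\hat\Gamma_r+\frac12\gamma_L\sinh(2r)(\hat b^2+\hat c^2+\text{H.c.})$ with
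\begin{equation}
\hat\Gamma_r=\gamma_L\big[\cosh(2r)(\hat b^\dagger\hat b+\hat c^\dagger\hat c)+2\sinh^2r\big].
\end{equation}
By Eqs.~(\ref{eq:HQ}) and (\ref{eq:expand}), the branch without loss evolves under
\begin{equation}
\hat H_{\rm eff}=\Omega\hat N+\hat M+\hat V,\qquad \hat V=\sum_{q=\pm2,\pm4}\hat V_q .
\end{equation}
Here $\hat M=\hat H_0|_{\chi_2\to\chi_r}-i\hat\Gamma_r/2$ commutes with $\hat N$. The $\hat V_q$ are polynomials in the mode operators, independent of $\Omega$, with $[\hat N,\hat V_q]=q\hat V_q$.

Let $\ket\varphi$ evolve under $\Omega\hat N+\hat M$, so that it stays in the subspace $N\leq2$. Put $\hat R=\sum_q\hat V_q/q$ and $\ket{\varphi'}=(1-\hat R/\Omega)\ket\varphi$. Since $[\hat N,\hat R]=\hat V$,
\begin{equation}
(i\partial_t-\hat H_{\rm eff})\ket{\varphi'}=\frac1\Omega\big([\hat M,\hat R]+\hat V\hat R\big)\ket\varphi .
\end{equation}
The operator on the right acts on a fixed finite-dimensional subspace, so this residual is $O(1/\Omega)$ uniformly on $[0,T]$. The exact evolution does not increase norms. By Duhamel's formula, the exact state differs from $\ket\varphi$ by $O(1/\Omega)$ for all inputs. No truncation of Fock space is involved.

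The factor $e^{-i\Omega\hat NT}$ consists of single-qubit phases, which we remove. Appendix A applied to $\hat M$ then gives
\begin{equation}
1-F\leq C_k\frac{\gamma_L}{\chi_r}\cosh2r+2\gamma_LT\sinh^2r+O(1/\Omega).
\end{equation}
Taking $\Omega\to\infty$ and then $k\to\infty$, so that $T\to\pi/\chi_r$, yields $C(r)$. The inequality in Eq.~(\ref{eq:Cr}) follows from $3\cosh2r-2<\frac32e^{2r}$ and $\cosh^3r+\sinh^3r=(e^{3r}+3e^{-r})/4$. It is strict, so finite controls suffice to reach $1-F\leq3\pi e^{-r}\gamma_L/\chi_2$.

\end{document}
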